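\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate,booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert's $10^{\text{th}}$ problem via an elementary descent]
{Hilbert's $10^{\text{th}}$ problem for $\Q(\sqrt[3]{m},\sqrt{d})$
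via an elementary descent}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
D.~Kundu, A.~Lei and F.~Sprung proved that Hilbert's $10^{\text{th}}$ problem
is unsolvable over the rings of integers of $\Q(\sqrt[3]{p},\sqrt{-q})$ and
$\Q(\sqrt[3]{p},\sqrt{Dq})$ when $p$ and $q$ lie in certain Chebotarev sets.
We give a short proof for all fields $\Q(\sqrt[3]{m},\sqrt{d})$ with $d\neq-3$
square-free. We follow the plan of Alp\"oge, Bhargava, Ho and Shnidman and keep
their analytic input, a three primes theorem. Their Jacobians and their Selmer
group theory are replaced by one elliptic curve and a square linear system
over $\F_3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Remarks}
Hilbert's $10^{\text{th}}$ problem over a ring asks for an algorithm deciding
which polynomials have a zero in that ring. Over $\Z$ there is none, by the
theorem of M.~Davis, H.~Putnam, J.~Robinson and Y.~Matiyasevich
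\cite{DPR,Mat}. The same is therefore true over the ring of integers $\cO_L$ of
a number field whenever $\Z$ is Diophantine in $\cO_L$
(Definition~\ref{def:dioph}). J.~Denef and L.~Lipshitz \cite{DL} conjectured
that it always is. The following stages in the proof of their conjecture are
relevant here.
\begin{enumerate}[(a)]
\item Totally real fields and their quadratic extensions \cite{DL,Den}.
\item Fields with exactly one complex place \cite{Phe,Shl89,Vid}.
\item Families of sextic fields, beginning with work of N.~Garc\'ia-Fritz and
H.~Pasten \cite{GFP} and continued in \cite{KLS}. See \cite{SW,JKM} for related
results obtained from curves with $j$-invariant $0$.
\item All number fields, by P.~Koymans and C.~Pagano \cite{KP}, and by
L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman \cite{ABHS}. A third proof is
due to D.~Zywina \cite{Zyw}, and \cite{KP26} is a survey.
\end{enumerate}
Both (c) and (d) rest on a criterion that goes back to B.~Poonen \cite{Poo} and
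A.~Shlapentokh \cite{Shl08}. It calls for an elliptic curve, or an abelian
variety, whose rank is positive and does not grow in a given extension.

The theorem we revisit is the following; see \cite[Theorems~A--D]{KLS}.

\begin{theorem}[Kundu--Lei--Sprung]\label{thm:KLS}
For each row of the table, there are explicit Chebotarev sets of primes, of the
densities shown, such that Hilbert's $10^{\text{th}}$ problem is unsolvable
over $\cO_L$ for all $p\in\sP$ and $q\in\sQ$.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
$L$ & $\sP$ & $\sQ$\\
\midrule
$\Q(\sqrt[3]{p},\sqrt{-q})$ & $9/16$ & $7/48$\\
$\Q(\sqrt[3]{p},\sqrt{Dq})$, for twenty listed $D>0$ & $9/16$ & $1/12$\\
$\Q(\sqrt[3]{p},\sqrt{Dq})$, for $D=7,615$ & $103/128$ & $1/36$\\
$\Q(\sqrt[3]{p},\sqrt{q})$ & $11/16$ & any congruent number $q$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

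The proof in \cite{KLS} combines a formula of Brau for Selmer groups in Kummer
extensions, the Heegner point congruences of Kriz and Li, and machine
computations. Theorem~\ref{thm:KLS} also follows from (d), and the simplest
earlier proof known to us is the one through \cite{ABHS}.

\subsection{Our results}
We prove the following statement, which contains Theorem~\ref{thm:KLS}.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmA}
Let $m$ be an integer that is not a cube, let $d\neq-3$ be a square-free
integer, and put $L=\Q(\sqrt[3]{m},\sqrt d)$. Then $\Z$ is Diophantine in
$\cO_L$, and Hilbert's $10^{\text{th}}$ problem is unsolvable over $\cO_L$.
\end{lthm}

The elliptic curve we need comes from the next theorem. Throughout, $\omega$ is
a primitive cube root of unity.

\begin{lthm}[Theorem~\ref{thm:curve}]\label{thmB}
Let $k$ be a number field containing $\omega$, and let $K/k$ be a quadratic
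extension in which some prime ramifies. There is $t\in k^\times$ such that the
curve $E_t\colon y^2+ty=x^3$ satisfies $\rank E_t(K)=\rank E_t(k)>0$.
\end{lthm}

Theorem~\ref{thmA} is a case of (d), and rank stable elliptic curves exist for
all quadratic extensions by \cite{Zyw}. What we offer is the proof.

Its plan is that of \cite{ABHS}: primes inert in $K$ do not affect the relevant
half of the descent, a relation $a+b=c$ yields a rational point, and a three
primes theorem supplies a relation in which all but a prescribed set of the
prime factors are inert. Our curve is the genus one member of their family. The
execution is simpler in three ways.
\begin{enumerate}
\item In \cite{ABHS}, a twist of rank zero is taken from a theorem of M.~Yu
\cite{Yu}, which follows the global duality method of B.~Mazur and K.~Rubin
\cite{MR}, and inert primes are handled by local Tate duality. We use neither
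Yu's theorem nor these duality theorems. In their place stand two facts: the
kernel and cokernel of a square matrix have the same dimension, and
$\frac13+\frac13<1$. This is the main point; see Lemma~\ref{lem:primes} and
Proposition~\ref{prop:stable}.
\item Jacobians of higher genus do not appear. The descent is read off from the
equation $y(y+t)=x^3$, and Shlapentokh's criterion is needed only for elliptic
curves.
\item To find a point of infinite order, \cite{ABHS} bounds the torsion in a
family of twists by Serre--Tate theory, and then produces infinitely many twists
using the Siegel--Mahler theorem. For us any one solution of $a+b=c$ will do,
because the resulting point is $3$-adically too close to a torsion point to be
torsion itself.
\end{enumerate}
Shrinking a Selmer group one prime at a time is an idea we take from \cite{MR}.
Steering a descent by local conditions at auxiliary primes is also central to
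\cite{KP,Zyw}. We do not remove the three primes theorem, which is also used, in
this or a stronger form, by all the proofs in (d). Nor do we recover (d) for all
number fields.

\subsection*{Organization}
Section~\ref{sec:prelim} states the results we quote and proves two local
lemmas. Section~\ref{sec:strategy} proves Theorem~\ref{thmB} in three steps.
Section~\ref{sec:H10} deduces Theorems~\ref{thmA} and~\ref{thm:KLS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Facts related to Hilbert's $10^{\text{th}}$ Problem}

\begin{definition}\label{def:dioph}
A subset $X$ of a ring $R$ is \emph{Diophantine in $R$} if there is a finite
system of polynomial equations over $R$ in $x,z_1,\dots,z_r$ that is solvable
for $z_1,\dots,z_r\in R$ exactly when $x\in X$.
\end{definition}

Over a ring of integers, a norm form merges a finite system into a single
equation. Both \cite{KLS} and we rely on the following two results.

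\begin{theorem}[Shlapentokh \cite{Shl08}]\label{thm:Shl}
Let $K/k$ be an extension of number fields. If some elliptic curve $E/k$ has
$\rank E(K)=\rank E(k)>0$, then $\cO_k$ is Diophantine in $\cO_K$.
\end{theorem}

\begin{theorem}[Pheidas, Shlapentokh, Videla \cite{Phe,Shl89,Vid}]\label{thm:PSV}
If a number field $F$ has exactly one complex place, then $\Z$ is Diophantine in
$\cO_F$.
\end{theorem}

\subsection{Facts about primes}
We use Artin reciprocity for a quadratic extension, the equidistribution of
primes in ray classes, and the Chebotarev density theorem. The only further
analytic input is a number field version of the theorem of Vinogradov and van
der Corput.

\begin{theorem}[Three primes]\label{thm:three}
Let $k$ be a totally complex number field and $C$ an even positive integer. Let
$u\in\cO_k$ be prime to $C$, and let $\beta\in C\cO_k$ be non-zero. Then there
are $\pi_1,\pi_2,\pi_3\in\cO_k$, each congruent to $u$ modulo $C$ and generating
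a prime ideal, such that $\pi_1+\beta\pi_2=\pi_3$.
\end{theorem}

\begin{proof}
Take $I=\cO_k$ and $u_1=u_2=u_3=u$ in \cite[Proposition~3.1]{ABHS}, which rests
on the circle method of T.~Mitsui \cite{Mit}. Alternatively, apply
\cite[Theorem~1.1]{Kai} to $u+CX$, $u+CY$ and $u+CX+\beta(u+CY)$.
\end{proof}

\subsection{Facts about descent}
Let $A$ be a field of characteristic zero containing $\omega$, and write
$A^\times/3$ for $A^\times/A^{\times3}$. For $t\in A^\times$, consider
\[
E_t\colon\quad y(y+t)=x^3.
\]
The rule $\omega(x,y)=(\omega x,y)$ makes $E_t(A)$ a $\Z[\omega]$-module. Put
$\theta=1-\omega$. Then $\theta^2=-3\omega$, and the kernel of $\theta$ is
$\{O,(0,0),(0,-t)\}$. The classical descent by a $3$-isogeny (see
\cite[\S8.4]{Coh} or \cite[Exercise~10.1]{Sil}) gives an injective homomorphism
\[
\delta\colon E_t(A)/\theta E_t(A)\hookrightarrow A^\times/3,
\]
with $\delta(O)=1$, $\delta(0,0)=t^2$, and $\delta(x,y)=y$ at all other points.
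If $t=s^3$ in $A$, then $(x,y)\mapsto(x/s^2,y/t)$ is an isomorphism
$E_t\to E_1$ that commutes with $\delta$.

In the next two lemmas, $A$ is a finite extension of $\Q_\ell(\omega)$ with
normalized valuation $v$.

\begin{lemma}\label{lem:tame}
Suppose that $\ell\neq3$, and let $\alpha\in\delta(E_t(A))$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item If $3\mid v(t)$, then $3\mid v(\alpha)$.
\item If $3\nmid v(t)$ and $3\mid v(\alpha)$, then $\alpha$ is a cube.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to show that either $\alpha$ is a power of $t$ modulo cubes, or
$v(\alpha)\equiv v(t)\equiv0\pmod 3$. The first holds for points in
$\ker\theta$, so let $\alpha=\delta(x,y)$ with $x\neq0$. If $y$, $t$ and $y+t$
have equal valuations, then $2v(y)=3v(x)$, and the second alternative holds.
Otherwise, the quotient of two of them is a principal unit up to sign, hence a
cube. As $y(y+t)$ is a cube, it follows that one of $y/t$, $y^2$, $yt$ is a
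cube.
\end{proof}

The second lemma is a standard index calculation; compare \cite{Sch}.

\begin{lemma}\label{lem:index}
Put $e=[A:\Q_3]$ if $\ell=3$, and $e=0$ otherwise. The torsion subgroup of
$E_1(A)$ is finite, and $\delta(E_1(A))$ has codimension $1+e/2$ in
$A^\times/3$.
\end{lemma}

\begin{proof}
Let $G$ be $\cO_A^\times$ or $E_1(A)$. It has a subgroup of finite index
isomorphic to the additive group $\cO_A$; for $E_1(A)$ see
\cite[Proposition~VII.6.3]{Sil}. Hence its torsion is finite. The quotient
$h(\lambda)=[G:\lambda G]/\#\ker(\lambda|_G)$ is multiplicative in the
endomorphism $\lambda$, and $h(3)=[\cO_A:3\cO_A]=3^e$. For $G=\cO_A^\times$ this
gives $\dim A^\times/3=2+e$. For $G=E_1(A)$ it gives $h(\theta)=3^{e/2}$, so
$\dim E_1(A)/\theta E_1(A)=1+e/2$.
\end{proof}

\section{Strategy and proof of Theorem~\ref{thmB}}\label{sec:strategy}

Let $K/k$ be as in Theorem~\ref{thmB}, with non-trivial automorphism $\sigma$.
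An $\F_3$-vector space $X$ with an action of $\sigma$ is the sum of its
eigenspaces $X^+$ and $X^-$. If $\sigma$ acts on an abelian group $G$ and
$\lambda=3$, or acts linearly on a $\Z[\omega]$-module $G$ and $\lambda=\theta$,
then
\begin{equation}\label{eq:plus}
G^\sigma/\lambda G^\sigma\xrightarrow{\ \sim\ }(G/\lambda G)^+,
\end{equation}
the inverse being $-(1+\sigma)$. Our aim is to make
$(E_t(K)/\theta E_t(K))^-$ vanish while $E_t(k)$ is infinite. There are three
tasks:
\begin{enumerate}
\item choose finitely many auxiliary primes, depending only on $K/k$;
\item show that the vanishing holds for every $t$ suitably divisible by them;
\item find such a $t$ of the form $abc$ with $a+b=c$.
\end{enumerate}

Fix a prime $v_0\mid3$ of $k$ and a positive integer $C$ such that:
\begin{enumerate}[(C1)]
\item $C$ is divisible by $18$ and by the conductor of $K/k$;
\item $\cO_K[1/C]$ is a principal ideal domain;
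\item the only torsion point $(x,y)\in E_1(k_{v_0})$ with $y\equiv-1\pmod C$ is
$(0,-1)$.
\end{enumerate}
Every sufficiently divisible $C$ has these properties, because the class group
of $K$ and the torsion of $E_1(k_{v_0})$ are finite. By (C1) and Hensel's lemma,
an element of $k$ or $K$ that is congruent to $1$ modulo $C$ is a cube locally
at every prime dividing $C$.

\subsection{Step 1: Choosing the auxiliary primes}
For $M=k$ or $K$, define the $\F_3$-vector spaces
\[
U_M=\cO_M[1/C]^\times/\text{cubes}\ \subseteq\ M^\times/3,
\qquad
W_M=\bigoplus_{v\mid C}\,(M_v^\times/3)\big/\delta(E_1(M_v)).
\]
Localization gives a map $f\colon U_K^-\to W_K^-$. Put $N=\ker f$ and
$Q=\coker f$.

\begin{lemma}\label{lem:square}
The spaces $N$ and $Q$ have the same dimension.
\end{lemma}

\begin{proof}
Let $s_M$ be the number of primes of $M$ dividing $C$. Since $M$ is totally
complex and contains $\omega$, the unit theorem gives
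$\dim U_M=s_M+[M:\Q]/2$. By Lemma~\ref{lem:index}, $\dim W_M$ is the same
number. Apply \eqref{eq:plus} to $\cO_K[1/C]^\times$, to
$\prod_{v\mid C}K_v^\times$ and to $\prod_{v\mid C}E_1(K_v)$. This gives
$U_K^+\cong U_k$ and $W_K^+\cong W_k$. Subtracting, we find
$\dim U_K^-=\dim W_K^-$.
\end{proof}

Call this common dimension $n$. Given a fractional ideal $\fA$ of $K$ prime to
$C$, use (C2) to choose a generator $\varpi$ of $\fA\cO_K[1/C]$, and let
\[
\psi(\fA)\in Q\quad\text{be the image of }\varpi/\sigma\varpi .
\]
Changing $\varpi$ changes $\varpi/\sigma\varpi$ by an element of $U_K^-$, so
$\psi$ is a well-defined homomorphism. It vanishes on principal ideals with a
generator congruent to $1$ modulo $C$, so it factors through the ray class group
modulo $C$. It is surjective, since $K^\times\to W_K$ is surjective by weak
approximation and $1-\sigma$ maps $W_K$ onto $W_K^-$.

\begin{lemma}\label{lem:primes}
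There are primes $\fP_1,\dots,\fP_n$ of $K$, not dividing $C$, such that
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\psi(\fP_1),\dots,\psi(\fP_n)$ is a basis of $Q$;
\item no non-trivial element of $N$ is a cube in all the completions
$K_{\fP_i}$.
\end{enumerate}
The primes $\fp_1,\dots,\fp_n$ of $k$ below them are distinct and split in $K$.
\end{lemma}

\begin{proof}
Let $0\le i<n$. Suppose that $\fP_1,\dots,\fP_i$ have been chosen so that their
images under $\psi$ span a subspace $Q_i$ of dimension $i$, and so that the
elements of $N$ which are cubes at all of them form a subspace $N_i$ of
dimension $n-i$. Pick a non-trivial $\epsilon\in N_i$.

By equidistribution in ray classes, the primes $\fP$ with $\psi(\fP)\in Q_i$
have density at most $\frac13$. The primes at which $\epsilon$ is a cube have
density $\frac13$, by Chebotarev's theorem for $K(\sqrt[3]{\epsilon})/K$. So
some prime $\fP_{i+1}\nmid C$ lies in neither set. The units modulo cubes at
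$\fP_{i+1}$ form a line, so $\dim N_{i+1}=n-i-1$. Also $\dim Q_{i+1}=i+1$. This
proves (i) and (ii) by induction.

Finally, $\psi(\sigma\fP)=-\psi(\fP)$. Hence (i) excludes
$\sigma\fP_i=\fP_j$ for all $i$ and $j$.
\end{proof}

\subsection{Step 2: Rank stabilization}

\begin{proposition}\label{prop:stable}
Let $t\in k^\times$ be a cube in $k_v$ for every $v\mid C$. Suppose that the
prime-to-$C$ part of the ideal $(t)$ is $\fp_1\cdots\fp_n$ times a product of
primes inert in $K$. Then $\rank E_t(K)=\rank E_t(k)$.
\end{proposition}

\begin{proof}
Let $\alpha\in\delta(E_t(K))^-$. We show that $\alpha$ is trivial, working in
$K^\times/3$.

Let $\fP\nmid C$ be a prime of $K$. Then
$v_{\sigma\fP}(\alpha)\equiv-v_\fP(\alpha)\pmod 3$. In particular
$3\mid v_\fP(\alpha)$ if $\sigma\fP=\fP$. By Lemma~\ref{lem:tame}(i), the same
holds if $v_\fP(t)=0$. The only remaining primes are the $\fP_i$ and their
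conjugates. Let $\varpi_i$ generate $\fP_i\cO_K[1/C]$. By (C2),
\[
\alpha=\epsilon\prod_{i=1}^n(\varpi_i/\sigma\varpi_i)^{e_i}
\qquad\text{with }\epsilon\in U_K^-\text{ and }e_i\in\F_3 .
\]

At every $v\mid C$ the element $t$ is a cube, so
$\alpha\in\delta(E_1(K_v))$. Thus $\alpha$ maps to zero in $W_K^-$. Passing to
$Q$ gives $\sum e_i\psi(\fP_i)=0$, so all $e_i$ vanish by
Lemma~\ref{lem:primes}(i). Therefore $\alpha=\epsilon$, and it lies in $N$.

Now $v_{\fP_i}(t)=1$ and $3\mid v_{\fP_i}(\alpha)$. By
Lemma~\ref{lem:tame}(ii), $\alpha$ is a cube at every $\fP_i$. By
Lemma~\ref{lem:primes}(ii), it is trivial.

Since $\delta$ is injective and commutes with $\sigma$, we have shown that
$(E_t(K)/\theta E_t(K))^-=0$. By \eqref{eq:plus},
$E_t(K)=E_t(k)+\theta E_t(K)$. The finitely generated group $X=E_t(K)/E_t(k)$
therefore satisfies $X=\theta^2X=3X$, so it is finite.
\end{proof}

\subsection{Step 3: A point of infinite order}

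\begin{theorem}\label{thm:curve}
There is $t\in k^\times$ with $\rank E_t(K)=\rank E_t(k)>0$.
\end{theorem}

\begin{proof}
Let $\chi$ be the quadratic character of $K/k$, viewed on the ray class group of
$k$ modulo $C$. As $K/k$ is ramified, $\chi$ does not factor through the ideal
class group. So there is $u\in\cO_k$, prime to $C$, with $\chi((u))=-1$.
Replacing $u$ by $u^3$, we may assume that $u$ is a cube. Then every
$z\in\cO_k$ with $z\equiv u\pmod C$ is a cube at all $v\mid C$ and satisfies
$\chi((z))=-1$.

Choose a prime $\fr$ in the ray class of $(u)(\fp_1\cdots\fp_n)^{-1}$. It is
inert in $K$, because the $\fp_i$ split. Moreover
$\fp_1\cdots\fp_n\fr=(\gamma)$ for some $\gamma\equiv u\pmod C$. Apply
Theorem~\ref{thm:three} with $\beta=C^3\gamma$, and put
\[
a=\pi_1,\qquad b=C^3\gamma\pi_2,\qquad c=\pi_3,\qquad t=abc .
\]
Then $a+b=c$. The elements $\gamma,\pi_1,\pi_2,\pi_3$ are congruent to $u$
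modulo $C$. Hence $t$ is a cube at all $v\mid C$, and the three primes $(\pi_j)$
are inert. Proposition~\ref{prop:stable} gives $\rank E_t(K)=\rank E_t(k)$.

The point $P=(-ab,-a^2b)$ lies in $E_t(k)$, since
\[
-a^2b\,(abc-a^2b)=-a^3b^2(c-a)=(-ab)^3 .
\]
The isomorphism $E_t\to E_1$ over $k_{v_0}$ takes $P$ to a point with
$y$-coordinate $-a/c=-1+b/c$. This is congruent to $-1$ modulo $C$ but not equal
to $-1$. By (C3), $P$ has infinite order.
\end{proof}

\section{Hilbert's $10^{\text{th}}$ Problem for rings of integers of
$\Q(\sqrt[3]{m},\sqrt d)$}\label{sec:H10}

\begin{theorem}\label{thm:main}
Let $m$ be an integer that is not a cube, let $d\neq-3$ be a square-free
integer, and put $L=\Q(\sqrt[3]{m},\sqrt d)$. Then $\Z$ is Diophantine in
$\cO_L$, and Hilbert's $10^{\text{th}}$ problem is unsolvable over $\cO_L$.
\end{theorem}

\begin{proof}
The field $F=\Q(\sqrt[3]{m})$ has exactly one complex place, so $\Z$ is
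Diophantine in $\cO_F$ by Theorem~\ref{thm:PSV}. This settles the case $d=1$.

Let $d\neq1$, and put $k=F(\omega)$ and $K=k(\sqrt d)=L(\omega)$. Since
$d\neq-3$, some prime $\ell\neq3$ ramifies in $\Q(\sqrt d)$. The ramification
indices of $\ell$ are even in $K$, while in $k$ they are $1$ or $3$. So $K/k$ is
a ramified quadratic extension. By Theorems~\ref{thm:curve} and~\ref{thm:Shl},
$\cO_k$ is Diophantine in $\cO_K$.

Take a system that defines $\cO_k$, and restrict its free variable to $\cO_L$.
Write each auxiliary unknown as an $\cO_L$-linear combination of a fixed
$\Z$-basis of $\cO_K$. Expand the equations in the basis $1,\omega$ of $K/L$,
and clear denominators. The result is a Diophantine definition of
$\cO_k\cap\cO_L=\cO_F$ in $\cO_L$. Using it to confine to $\cO_F$ all the
variables in a definition of $\Z$ over $\cO_F$, we obtain a definition of $\Z$
over $\cO_L$.

In every case, an algorithm for $\cO_L$ would now give one for $\Z$, contrary to
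\cite{DPR,Mat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KLS}]
Theorem~\ref{thm:main} covers every field in the table, for all $p$ and $q$,
except $q=3$ in the first row. The set $\sQ$ chosen in \cite{KLS} for that row
consists of primes that split in $\Q(\sqrt{-7})$, $\Q(\sqrt{-79})$ or
$\Q(\sqrt{-127})$, and $3$ is inert in all three. So the conclusion holds for
the very sets used there.

Their density calculations are not needed either. Each density in the table has
the form $j/1152$. The primes other than $3$ that are congruent to one of
$1,\dots,j$ modulo the prime $1153$ form an explicit Chebotarev set of that
density.
\end{proof}

\end{document}
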